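\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\begin{document}

\begin{center}
\Large A short proof of global existence for triangular reaction cross-diffusion systems with possible self-diffusion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of Trescases' theorem on global weak solutions of triangular reaction cross-diffusion systems with power-law coefficients, including all its estimates. We replace the Laplacian by a difference quotient of the Neumann heat semigroup. The system then becomes an ordinary differential equation on which the entropy, duality and improved duality estimates all hold. A single passage to the limit treats every case, with or without self-diffusion.
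\end{abstract}

\section{Introduction}

This paper is concerned with nonnegative solutions of
\begin{align}
\label{s1} \pa_t u-\Delta[(d_u+d_\alpha u^\alpha+d_\beta v^\beta)u]&=u(r_u-r_au^a-r_bv^b)&&\text{in }\R_+\times\Om,\\
\label{s2} \pa_t v-\Delta[(d_v+d_\gamma v^\gamma)v]&=v(r_v-r_cv^c-r_du^d)&&\text{in }\R_+\times\Om,\\
\label{s3} \nabla u\cdot n=\nabla v\cdot n&=0&&\text{on }\R_+\times\pa\Om,\\
\label{s4} u(0,\cdot)=u_{in},\qquad v(0,\cdot)&=v_{in}&&\text{in }\Om.
\end{align}
Here $\Om\subset\R^m$, $m\ge1$, is a smooth bounded domain with outward normal $n$. We write $\D$ for the list of all coefficients and exponents. They are positive constants, except that $\alpha$ and $\gamma$ may vanish, and they satisfy
\begin{equation}\label{param}
(\alpha>0,\ a<1+\alpha,\ d<2+\alpha)\qquad\text{or}\qquad(\alpha=0,\ a\le1,\ d\le2).
\end{equation}

When every exponent equals $1$, this is the triangular form of the model of Shigesada, Kawasaki and Teramoto \cite{SKT} (SKT) for two competing populations. The term $d_\beta v^\beta$ (cross-diffusion) makes the first species avoid the second. The terms $d_\alpha u^\alpha$ and $d_\gamma v^\gamma$ (self-diffusion) describe crowding within each species. The system is called triangular because the motion of the second species does not depend on the first.

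\subsection{Main Theorem}

The following notion of solution and the theorem are those of Trescases \cite[Definition 1.1 and Theorem 1.2]{T}. Our contribution is the proof.

\begin{definition}\label{def}
A pair of nonnegative functions $(u,v)\in L^{\max(1+a,d)}_{\rm loc}(\R_+\times\oOm)\times L^\infty_{\rm loc}(\R_+\times\oOm)$ is a \textbf{weak solution} of \eqref{s1}--\eqref{s4} if the following holds for
\[
(\rho,A,B)=\big(u,\ (d_u+d_\alpha u^\alpha+d_\beta v^\beta)u,\ u(r_u-r_au^a-r_bv^b)\big)
\]
and for $(\rho,A,B)=\big(v,\ (d_v+d_\gamma v^\gamma)v,\ v(r_v-r_cv^c-r_du^d)\big)$. The gradient $\nabla A$ belongs to $L^1_{\rm loc}(\R_+\times\oOm)$, and for every $\psi\in C^1_c(\R_+\times\oOm)$,
\begin{equation}\label{weak}
-\int_0^\infty\!\!\int_\Om\rho\,\pa_t\psi-\int_\Om\rho_{in}\,\psi(0,\cdot)+\int_0^\infty\!\!\int_\Om\nabla A\cdot\nabla\psi=\int_0^\infty\!\!\int_\Om B\psi .
\end{equation}
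\end{definition}

\begin{Theo}\label{main}
Assume \eqref{param}, and let $0\le u_{in}\in L^2(\Om)$ and $0\le v_{in}\in L^\infty(\Om)$. Below, $Q_T=(0,T)\times\Om$. The constant $C$ depends only on $\Om$, $T$, $\D$, $\|u_{in}\|_{L^2}$ and $\|v_{in}\|_{L^\infty}$, and $C_p$ depends in addition on $p$.

\medskip\noindent\textbf{i)} There is a weak solution $(u,v)$ of \eqref{s1}--\eqref{s4} such that, for all $T>0$,
\begin{gather}
\label{e1} \sup_{[0,T]\times\Om}v\le V:=\max\big\{\|v_{in}\|_{L^\infty},(r_v/r_c)^{1/c}\big\},\qquad \int_{Q_T}u^{2+\alpha}\le C,\\
\label{e2} \int_{Q_T}|\nabla v^{p/2}|^2\le C_p\qquad(0<p<\infty),\\
\label{e3} \int_\Om u(T)+\int_{Q_T}|\nabla(1+u)^{\alpha/2}|^2\le C\qquad(\text{if }\alpha>0),\\
\label{e4} \int_\Om u(T)+\int_{Q_T}|\nabla\log(1+u)|^2\le C\qquad(\text{if }\alpha=0).
\end{gather}
If $\log u_{in}\in L^1(\Om)$, respectively $\log v_{in}\in L^1(\Om)$, then also
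\begin{align}
\label{e5} \int_\Om|\log u(T)|+d_u\int_{Q_T}|\nabla\log u|^2&\le\int_\Om|\log u_{in}|+C,\\
\label{e6} \text{respectively}\qquad\int_\Om|\log v(T)|+d_v\int_{Q_T}|\nabla\log v|^2&\le\int_\Om|\log v_{in}|+C.
\end{align}
\textbf{ii)} If $\alpha=0$, there is $\nu>0$, depending only on $\Om$, $\D$ and $\|v_{in}\|_{L^\infty}$, such that for all $T>0$
\begin{equation}\label{e7}
\int_{Q_T}u^{2+\nu}\le C.
\end{equation}
\textbf{iii)} Let $\gamma=0$. Let $1<q\le(2+\alpha)/d$ if $\alpha>0$, and $1<q\le(2+\nu)/d$ if $\alpha=0$. Assume that $v_{in}\in W^{2,q}(\Om)$, with $\nabla v_{in}\cdot n=0$ on $\pa\Om$ if $q\ge3$. Then for all $T>0$
\begin{equation}\label{e8}
\int_{Q_T}\big(|\pa_tv|^q+|\nabla^2v|^q+|\nabla v|^{2q}\big)\le C',
\end{equation}
where $C'$ depends on the same quantities as $C$, on $q$ and on $\|v_{in}\|_{W^{2,q}}$.
\end{Theo}

\begin{remark}
As in \cite{T}, the solution is an almost everywhere limit, so the values $u(T)$, $v(T)$ are determined for almost every $T$. The estimates hold for every $T$ with the representative fixed in Section \ref{sec:ex}.

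The exponent $\nu$ does not depend on $a$ or $d$. When $\alpha=0$, the proof applies unchanged in the larger range $a<1+\nu$, $d<2+\nu$, as anticipated in \cite[Remark 1.3]{T}.
\end{remark}

\subsection{In the literature}

The theory of strong solutions starts from the local existence theorem of Amann \cite{Am}. For the SKT system itself, global results include \cite{CLY,HNP} with self-diffusion and \cite{BDD} without it. The recent preprint \cite{BGZ} treats the two-species SKT system in every dimension, for smooth data. These results do not cover the exponents and the data of Theorem \ref{main}.

Weak solutions for power laws were constructed by Desvillettes and Trescases \cite{DT} without self-diffusion, and then by Trescases \cite{T}. The formal estimates are short, and most of the work lies in finding an approximation that respects all of them. The proof in \cite{T} uses an implicit time discretization, whose solvability is a theorem of \cite{DLMT}, and a discrete Aubin--Lions lemma. The case $\alpha=0$ then needs a second approximation, in the exponents $a$ and $d$. It also needs an extension of the improved duality estimate of Ca\~nizo, Desvillettes and Fellner \cite{CDF} to very weak solutions, through a regularized dual problem and a uniqueness argument. For bounded diffusion rates, Lepoutre \cite{Lep} later proved an improved duality estimate on the implicit scheme itself, using discrete maximal regularity and data in $L^p$, $p>2$. Moussa \cite{Mou} obtained compactness from a study of the dual equation.

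Here the approximate problem is solved by the Cauchy--Lipschitz theorem. One pointwise inequality gives all the entropy estimates, and compactness reduces to Rellich's theorem. The $L^{2+\nu}$ bound is read off Duhamel's formula before passing to the limit. There is no nonlinear elliptic problem, no dual problem and no second approximation. The only deep result we quote is maximal regularity for linear autonomous equations, on which \cite{T} also relies. It enters only in Section \ref{sec:sp}.

Several ideas are borrowed. Galiano and Velasco \cite{GV} already obtained SKT solutions as limits of systems with integral diffusion, using rescaled convolution kernels. Entropy and duality estimates for spatially discrete systems appear in \cite{DDD,BMM}. Our entropies are those of \cite{T}. The duality estimate goes back to Pierre and Schmitt \cite{PS}, and we use its time-integrated form (see for instance \cite{LPR}). The Meyers-type interpolation in Lemma \ref{lem:nu} is the idea of \cite{CDF}. The forms $\E_\eps$ below are the usual approximations of a Dirichlet form \cite{FOT}. Lemma \ref{lem:ent} combines the Stroock--Varopoulos inequality with a discrete Picone identity (see \cite{BF}), and Lemma \ref{lem:comp} is in the spirit of \cite{BBM}.

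\subsection{Notations}

We set
\begin{align*}
\Phi(z)&=(d_u+d_\alpha z^\alpha)z,& M&=d_u+d_\alpha u^\alpha+d_\beta v^\beta,& f&=r_u-r_au^a-r_bv^b,\\
\Psi(z)&=(d_v+d_\gamma z^\gamma)z,& K&=\max_{z\ge0}z(r_u-r_az^a),& g&=r_v-r_cv^c-r_du^d,
\end{align*}
so that $uf\le K$. We also set $G_\alpha(z)=\int_0^z(1+y)^{\alpha/2-1}\dd y$. This function equals $\frac2\alpha((1+z)^{\alpha/2}-1)$ if $\alpha>0$, and $\log(1+z)$ if $\alpha=0$. The constants $C$, $C_p$ are as in Theorem \ref{main}. They are nondecreasing in $T$ and never depend on $\eps$.

\subsection{Plan of the paper}

Section \ref{sec:sch} defines the approximation, and Section \ref{sec:est} proves uniform estimates for it. Section \ref{sec:ex} passes to the limit, which gives i) for $\alpha>0$. Section \ref{sec:sp} supplies the one further bound needed for $\alpha=0$, and proves ii) and iii).

\section{Approximating scheme}\label{sec:sch}

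\subsection{The approximate Laplacian}

Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup on $\Om$. For $t>0$ its kernel $\Gamma_t$ is smooth on $\oOm\times\oOm$, symmetric and nonnegative, and $\int_\Om\Gamma_t(x,y)\dd y=1$. Let $(e_j)_{j\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, and write $\varphi_j=\int_\Om\varphi e_j$. Recall that $\varphi\in L^2(\Om)$ lies in $H^1(\Om)$ exactly when $\sum\lambda_j\varphi_j^2$ is finite, and that this sum is then $\int_\Om|\nabla\varphi|^2$.

For $0<\eps\le1$ we introduce the bounded operator
\[
L_\eps=\frac{P_\eps-I}{\eps}
\]
and its quadratic form. By symmetry of the kernel,
\begin{equation}\label{form}
\E_\eps(\varphi,\xi):=-\int_\Om\xi\,L_\eps\varphi=\frac1{2\eps}\iint_{\Om\times\Om}\Gamma_\eps(x,y)\,(\varphi(x)-\varphi(y))(\xi(x)-\xi(y))\dd x\dd y.
\end{equation}
In particular $\int_\Om L_\eps\varphi=0$. In the eigenbasis,
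\[
\E_\eps(\varphi):=\E_\eps(\varphi,\varphi)=\sum_j\lambda_j^\eps\varphi_j^2,\qquad\lambda_j^\eps=\frac{1-e^{-\eps\lambda_j}}{\eps}.
\]
As $\eps$ decreases to $0$, $\lambda_j^\eps$ increases to $\lambda_j$. Hence, for $\varphi\in L^2(\Om)$,
\begin{equation}\label{mono}
\E_\eps(\varphi)\ \text{ increases to }\ \int_\Om|\nabla\varphi|^2\quad\text{as }\eps\downarrow0,
\end{equation}
the limit being $+\infty$ if $\varphi\notin H^1(\Om)$. Since $\lambda_j^\eps\ge1-e^{-\lambda_1}$ for $j\ge1$, we also have a uniform Poincar\'e inequality:
\begin{equation}\label{poin}
\|\varphi\|_{L^2(\Om)}\le C(\Om)\big(\E_\eps(\varphi)^{1/2}+\|\varphi\|_{L^1(\Om)}\big).
\end{equation}

\subsection{Definition of the scheme}

For $\eps\in\{1,\frac12,\frac13,\dots\}$ we consider
\begin{equation}\label{ode}
\left\{\begin{aligned}
\pa_tu&=L_\eps(Mu)+uf,&\qquad u(0)&=u^0:=P_\eps u_{in}+\eps,\\
\pa_tv&=L_\eps\Psi(v)+vg,& v(0)&=v^0:=P_\eps v_{in}+\eps.
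\end{aligned}\right.
\end{equation}
The right-hand side is locally Lipschitz on the open subset of $C(\oOm)^2$ formed by the pairs of positive functions, and $(u^0,v^0)$ belongs to this set. By the Cauchy--Lipschitz theorem, \eqref{ode} has a maximal positive solution in $C^1([0,T^*);C(\oOm)^2)$. The equations hold at every point, so the computations below need no further justification.

\section{\emph{A priori} estimates}\label{sec:est}

In this section $(u,v)$ is the solution of \eqref{ode}, $T<T^*$, and we write $L$, $\E$ for $L_\eps$, $\E_\eps$.

\subsection{Basic estimates}

\begin{lem}\label{lem:basic}
We have $v\le V+\eps$ and $\int_\Om u(T)\le C$.
\end{lem}

\begin{proof}
Initially $v\le V+\eps$. Suppose that $v$ reaches a level $V'>V+\eps$, for the first time at $(t,x)$. Then $\pa_tv(t,x)\ge0$. But $x$ maximizes $\Psi(v(t,\cdot))$, so $L\Psi(v)\le0$ at $(t,x)$, and $g\le r_v-r_c(V')^c<0$ there. This contradicts \eqref{ode}. The second bound follows from $\frac{\mathrm d}{\mathrm dt}\int_\Om u=\int_\Om uf\le K|\Om|$.
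\end{proof}

\subsection{Duality estimate}

\begin{lem}\label{lem:dual}
We have $\int_{Q_T}(Mu^2+Mu)\le C$. In particular $\int_{Q_T}u^{2+\alpha}\le C$.
\end{lem}

\begin{proof}
Let $w(t)=\int_0^tMu$. Integrating the first equation in time gives
\begin{equation}\label{int}
u\le u^0+KT+Lw\qquad\text{on }[0,T]\times\oOm.
\end{equation}
We multiply by $\pa_tw=Mu\ge0$, integrate over $Q_T$ and use \eqref{poin}:
\[
\int_{Q_T}Mu^2+\frac12\E(w(T))\le\int_\Om(u^0+KT)\,w(T)\le C\Big(\E(w(T))^{1/2}+\int_{Q_T}Mu\Big).
\]
Thus $\int_{Q_T}Mu^2\le C+C\int_{Q_T}Mu$. For any $\eta>0$, $Mu$ is bounded where $u\le1/\eta$, because $v\le V+1$. Elsewhere $Mu\le\eta Mu^2$. Taking $\eta$ small concludes the proof.
\end{proof}

\begin{cor}
The solution of \eqref{ode} is global.
\end{cor}

\begin{proof}
Suppose that $T^*<\infty$. We have $Lw\le\eps^{-1}\|\Gamma_\eps\|_\infty\int_\Om w$, so \eqref{int} and Lemma \ref{lem:dual} show that $u$ is bounded on $[0,T^*)\times\oOm$. So is $v$. Since $L\varphi\ge-\varphi/\eps$ for $\varphi\ge0$, it follows that $\pa_tu\ge-\mu u$ and $\pa_tv\ge-\mu v$ for some constant $\mu$ depending on $\eps$. Hence $u,v\ge\eps e^{-\mu T^*}$. The time derivatives being bounded, $(u,v)$ has a positive limit in $C(\oOm)^2$ at $T^*$ and can be continued, a contradiction.
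\end{proof}

Condition \eqref{param} gives $\max(1+a,d)\le2+\alpha$. The two lemmas therefore imply
\begin{equation}\label{L1}
\int_{Q_T}\big(Mu+\Psi(v)+|f|+|g|+|uf|+|vg|\big)\le C.
\end{equation}

\subsection{Entropy estimates}

Both equations of \eqref{ode} have the form
\begin{equation}\label{gen}
\pa_t\rho=L\big(\Theta(\rho)+s^2\rho\big)+\rho k.
\end{equation}
Indeed, take $(\rho,\Theta,s,k)=(u,\Phi,\sqrt{d_\beta}\,v^{\beta/2},f)$ or $(v,\Psi,0,g)$.

\begin{lem}\label{lem:ent}
In either case, let $H\in C^2(0,\infty)$ be convex and let $G\in C^1(0,\infty)$ satisfy $(G')^2\le\Theta'H''$. If $s\not\equiv0$, assume also that $z^2H''(z)\le1$ for all $z>0$. Then
\[
\int_\Om H(\rho(T))+\int_0^T\E(G(\rho))\le\int_\Om H(\rho^0)+\int_0^T\E(s)+\int_{Q_T}\rho H'(\rho)\,k.
\]
\end{lem}

\begin{proof}
Let $z_1>z_2>0$ and $s_1,s_2\in\R$. By the Cauchy--Schwarz inequality on $[z_2,z_1]$,
\[
(H'(z_1)-H'(z_2))(\Theta(z_1)-\Theta(z_2))\ge(G(z_1)-G(z_2))^2.
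\]
If $z^2H''\le1$, then $0\le H'(z_1)-H'(z_2)\le(z_1-z_2)/(z_1z_2)$. The identity
\[
(z_1-z_2)(s_1^2z_1-s_2^2z_2)=(s_1z_1-s_2z_2)^2-z_1z_2(s_1-s_2)^2
\]
then gives
\[
(H'(z_1)-H'(z_2))(s_1^2z_1-s_2^2z_2)\ge-(s_1-s_2)^2.
\]
Inserting these inequalities in \eqref{form}, we find $\E(\Theta(\rho)+s^2\rho,H'(\rho))\ge\E(G(\rho))-\E(s)$. It remains to multiply \eqref{gen} by $H'(\rho)$ and integrate.
\end{proof}

\begin{cor}\label{cor:ent}
For all $p>0$,
\begin{equation}\label{grad}
\int_0^T\E(v^{p/2})\le C_p,\qquad\int_0^T\E(G_\alpha(u))\le C.
\end{equation}
For $\rho=u$ or $\rho=v$, if $\log\rho_{in}\in L^1(\Om)$, then
\begin{equation}\label{log}
\int_\Om|\log\rho(T)|+d_\rho\int_0^T\E(\log\rho)\le\int_\Om|\log\rho_{in}|+C.
\end{equation}
\end{cor}

\begin{proof}
We apply Lemma \ref{lem:ent} with three choices of $H$. Each time $\rho H'(\rho)$ is bounded, so the reaction term is controlled by \eqref{L1}.

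First take $\rho=v$ and $H(z)=-z^p/p$ with $0<p<1$. Since $\Psi'\ge d_v$, we may take $G(z)=\frac2p\sqrt{d_v(1-p)}\,z^{p/2}$. As $H(v)$ is bounded, this proves the first estimate for $p<1$. For $p\ge1$ it follows from the case $p=1/2$ and \eqref{form}, because $z^{p/2}$ is a Lipschitz function of $z^{1/4}$ on $[0,V+1]$. The case $p=\beta$ shows that $\int_0^T\E(s)\le C$ in the equation for $u$.

Next take $\rho=u$ and $H(z)=-\log(1+z)$. We have $\Phi'(z)\ge c_0(1+z)^\alpha$ with $c_0=2^{-\alpha}\min(d_u,d_\alpha)$, so we may take $G=\sqrt{c_0}\,G_\alpha$. Since $-u\le H(u)\le0$, Lemma \ref{lem:basic} yields the second estimate.

Finally take $H(z)=-\log z$ and $G(z)=\sqrt{d_\rho}\log z$. By Jensen's inequality $-\log\rho^0\le P_\eps(-\log\rho_{in})$, so $\int_\Om H(\rho^0)\le\int_\Om|\log\rho_{in}|$. The inequality $|\log z|\le H(z)+2z$ and Lemma \ref{lem:basic} give \eqref{log}.
\end{proof}

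\section{Proof of Existence}\label{sec:ex}

We now write $(u_\eps,v_\eps)$ for the solution of \eqref{ode}. The passage to the limit rests on two lemmas.

\begin{lem}\label{lem:comp}
Let $\rho_\eps\ge0$ satisfy $\pa_t\rho_\eps=L_\eps A_\eps+B_\eps$ in $Q_T$. Assume that $\rho_\eps$ is bounded in $L^2(Q_T)$, that $A_\eps$ and $B_\eps$ are bounded in $L^1(Q_T)$, and that $\int_0^T\E_\eps(\log(1+\rho_\eps))$ is bounded. Then the sequence $(\rho_\eps)$ is relatively compact in $L^1(Q_T)$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$. For $z_1,z_2\ge0$ we have $|z_1-z_2|\le(1+z_1+z_2)\,|\log(1+z_1)-\log(1+z_2)|$. By the Cauchy--Schwarz inequality and \eqref{form},
\begin{align*}
\|\rho_\eps-P_\delta\rho_\eps\|_{L^1(Q_T)}&\le\int_0^T\!\!\iint_{\Om\times\Om}\Gamma_\delta(x,y)\,|\rho_\eps(t,x)-\rho_\eps(t,y)|\\
&\le2\,\|1+\rho_\eps\|_{L^2(Q_T)}\Big(2\delta\int_0^T\E_\delta(\log(1+\rho_\eps))\Big)^{1/2}.
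\end{align*}
By \eqref{mono}, this is $O(\sqrt\delta)$ uniformly for $\eps\le\delta$.

Since $\Gamma_\delta$ is smooth, $\nabla P_\delta$ and $\Delta P_\delta$ are bounded on $L^1(\Om)$. So is $P_\delta L_\eps=(\Delta P_\delta)\,\frac1\eps\int_0^\eps P_\tau\dd\tau$, uniformly in $\eps$. By the equation, $(P_\delta\rho_\eps)_\eps$ is then bounded in $W^{1,1}(Q_T)$, and it is relatively compact in $L^1(Q_T)$ by Rellich's theorem. Thus, for each $\delta$, all but finitely many $\rho_\eps$ lie within $O(\sqrt\delta)$ of a compact set. The sequence is therefore totally bounded.
\end{proof}

\begin{lem}\label{lem:lsc}
Let $\varphi_\eps\to\varphi$ a.e.\ in $Q_T$. Assume that $\varphi_\eps$ is bounded in $L^2(0,T;L^1(\Om))$ and that $\int_0^T\E_\eps(\varphi_\eps)$ is bounded. Then $\varphi\in L^2(0,T;H^1(\Om))$ and
\[
\int_{Q_T}|\nabla\varphi|^2\le\liminf_{\eps\to0}\int_0^T\E_\eps(\varphi_\eps).
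\]
\end{lem}

\begin{proof}
By \eqref{poin} and Fatou's lemma, $\varphi\in L^2(Q_T)$. For fixed $\delta$, Fatou's lemma in \eqref{form} and then \eqref{mono} give
\[
\int_0^T\E_\delta(\varphi)\le\liminf_{\eps\to0}\int_0^T\E_\delta(\varphi_\eps)\le\liminf_{\eps\to0}\int_0^T\E_\eps(\varphi_\eps).
\]
Let $\delta\downarrow0$ and use \eqref{mono} again.
\end{proof}

We prove i) under the following assumption:
\begin{equation}\label{sigma}
\text{for some }\sigma>\max(1+\alpha,1+a,d),\quad(u_\eps)\text{ is bounded in }L^\sigma(Q_T)\text{ for every }T.
\end{equation}
If $\alpha>0$, it holds with $\sigma=2+\alpha$, by \eqref{param} and Lemma \ref{lem:dual}. If $\alpha=0$, it is established in Lemma \ref{lem:nu} below.

\begin{proof}[Proof of i) under \eqref{sigma}]
\emph{Convergence and estimates.} The function $\log(1+z)$ is a $1$-Lipschitz function of $z$, and also of $G_\alpha(z)$. Hence Lemma \ref{lem:comp} applies to $u_\eps$ and to $v_\eps$, by Lemmas \ref{lem:basic} and \ref{lem:dual}, \eqref{L1} and \eqref{grad}. A diagonal extraction gives a subsequence that converges a.e.\ in $\R_+\times\Om$ to a nonnegative pair $(u,v)$.

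Lemmas \ref{lem:basic} and \ref{lem:dual} and Fatou's lemma give \eqref{e1}. Apply Lemma \ref{lem:lsc} to $v_\eps^{p/2}$ and $G_\alpha(u_\eps)$, and, under the corresponding assumptions on the data, to $\log u_\eps$ and $\log v_\eps$. With Corollary \ref{cor:ent}, this bounds the gradient terms in \eqref{e2}--\eqref{e6} for every $T$. For almost every $T$, $(u_\eps,v_\eps)(T)\to(u,v)(T)$ a.e.\ in $\Om$. Fatou's lemma then handles the terms at time $T$, and \eqref{e3}--\eqref{e6} follow because a sum of lower limits is at most the lower limit of the sum. On the remaining null set of times we put $(u,v)=(1,(r_v/r_c)^{1/c})$, so that the estimates hold for every $T$.

\smallskip
\emph{The limit equations.} Let $(\rho,A,B)$ be $(u,Mu,uf)$ or $(v,\Psi(v),vg)$, and let $(\rho_\eps,A_\eps,B_\eps)$ be the same expressions in $(u_\eps,v_\eps)$. The latter are bounded in absolute value by $C(1+u_\eps)^{\max(1+\alpha,1+a,d)}$. By \eqref{sigma} and Vitali's theorem, they converge to $(\rho,A,B)$ in $L^1(Q_T)$.

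Let $\psi\in C_c^\infty(\R_+\times\oOm)$ satisfy $\nabla\psi\cdot n=0$ on $\pa\Om$. Then $L_\eps\psi=\frac1\eps\int_0^\eps P_\tau\Delta\psi\dd\tau$ is bounded by $\|\Delta\psi\|_\infty$ and converges to $\Delta\psi$ in $L^2$. We test \eqref{ode} with $\psi$, use the symmetry of $L_\eps$ and let $\eps\to0$:
\begin{equation}\label{vweak}
-\int_0^\infty\!\!\int_\Om\rho\,\pa_t\psi-\int_\Om\rho_{in}\,\psi(0,\cdot)=\int_0^\infty\!\!\int_\Om(A\Delta\psi+B\psi).
\end{equation}

\smallskip
\emph{The weak formulation.} Since $v$ is bounded and $\nabla v\in L^2(Q_T)$, we have $\nabla\Psi(v)\in L^2(Q_T)$. The product $Mu$ is a $C^1$ function of $G_\alpha(u)$ and $v^\beta$, which both lie in $L^2(0,T;H^1(\Om))$. The chain rule, applied on almost every line parallel to a coordinate axis, gives
\[
|\nabla(Mu)|\le C(1+u)^{1+\alpha/2}\,|\nabla G_\alpha(u)|+d_\beta\,u\,|\nabla v^\beta|.
\]
The right-hand side is integrable because $u\in L^{2+\alpha}(Q_T)$. So $A\in L^1(0,T;W^{1,1}(\Om))$ in both cases, and an integration by parts turns \eqref{vweak} into \eqref{weak}.

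It remains to remove the boundary condition on $\psi$. Choose $\ell\in C^\infty(\oOm)$, positive in $\Om$, with $\ell=0$ and $\nabla\ell=-n$ on $\pa\Om$. For any $\psi\in C_c^\infty(\R_+\times\oOm)$, the function
\[
\psi_\delta=\psi-\ell\,e^{-\ell/\delta}\,\nabla\ell\cdot\nabla\psi
\]
satisfies the Neumann condition. As $\delta\to0$, $\psi_\delta\to\psi$ and $\pa_t\psi_\delta\to\pa_t\psi$ uniformly, while $\nabla\psi_\delta\to\nabla\psi$ boundedly and pointwise in $\R_+\times\Om$. Thus \eqref{weak} holds for $\psi$, and by density for all test functions in $C^1_c(\R_+\times\oOm)$.
\end{proof}

\section{Special cases}\label{sec:sp}

\subsection{The case $\alpha=0$}

We use Lamberton's maximal regularity theorem \cite[Theorem 1]{Lam}, in the self-adjoint case.

\begin{Theo}[Lamberton]\label{lamb}
Let $X$ be a $\sigma$-finite measure space. Let $\mathcal A$ be a nonpositive self-adjoint operator on $L^2(X)$ such that $e^{t\mathcal A}$ is a contraction for every $L^p$ norm, $1\le p\le\infty$. For each $1<p<\infty$ there is a constant $\Lambda$, independent of $T$, such that for all $\varphi\in L^p((0,T)\times X)$
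\[
\Big\|\mathcal A\int_0^te^{(t-\tau)\mathcal A}\varphi(\tau)\dd\tau\Big\|_{L^p((0,T)\times X)}\le\Lambda\,\|\varphi\|_{L^p((0,T)\times X)}.
\]
\end{Theo}

\begin{lem}\label{lem:nu}
If $\alpha=0$, there is $\nu>0$, depending only on $\Om$, $d_u$ and $\kappa:=d_u+d_\alpha+d_\beta(V+1)^\beta$, such that $\|u_\eps\|_{L^{2+\nu}(Q_T)}\le C$ for all $T>0$.
\end{lem}

\begin{proof}
We write $u$ for $u_\eps$. The semigroup $S_t=e^{t\kappa L_\eps}=e^{-t\kappa/\eps}\sum_{i\ge0}\frac{(t\kappa/\eps)^i}{i!}P_\eps^i$ is symmetric, preserves positivity and fixes the constants. It is thus a contraction on every $L^p(\Om)$. Set
\[
\mathcal R\varphi(t)=\kappa L_\eps\int_0^tS_{t-\tau}\varphi(\tau)\dd\tau,\qquad\theta=1-\frac M\kappa,
\]
and note that $0\le\theta\le1-d_u/\kappa$. The equation for $u$ reads $\pa_tu=\kappa L_\eps u-\kappa L_\eps(\theta u)+uf$. Since $uf\le K$, Duhamel's formula gives the pointwise inequality
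\begin{equation}\label{duh}
0\le u\le S_tu^0+Kt-\mathcal R(\theta u).
\end{equation}

\emph{The operator $\mathcal R$.} The function $y=\int_0^tS_{t-\tau}\varphi(\tau)\dd\tau$ satisfies $\pa_ty-\mathcal R\varphi=\varphi$. Squaring and integrating, we get
\[
\|\pa_ty\|_{L^2(Q_T)}^2+\|\mathcal R\varphi\|^2_{L^2(Q_T)}+\kappa\,\E_\eps(y(T))=\|\varphi\|^2_{L^2(Q_T)}.
\]
So $\mathcal R$ has norm at most $1$ on $L^2(Q_T)$. On $L^4(Q_T)$ its norm is at most a constant $\Lambda$ that depends only on $\Om$. Indeed, a rescaling of time reduces to $\kappa=1$. Then Theorem \ref{lamb}, applied to the direct sum $\bigoplus_{N\ge1}L_{1/N}$ on $X=\N^*\times\Om$, gives one constant for all $\eps$ and $T$. By the Riesz--Thorin theorem, $\mathcal R$ has norm at most $\Lambda^{2-4/p}$ on $L^p(Q_T)$ for $2\le p\le4$. We fix $p=2+\nu\in(2,\min(4,2+4/m)]$ so close to $2$ that
\[
\omega:=\Lambda^{2-4/p}\,(1-d_u/\kappa)<1.
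\]

\emph{The initial term.} Let $h=S_tu^0$. Then $\|h(t)\|_{L^2(\Om)}\le C$. Since $\lambda_je^{-\eps\lambda_j}\le\lambda_j^\eps$, we also have
\[
\int_0^\infty\!\!\int_\Om|\nabla h|^2=\sum_{j\ge1}\frac{\lambda_je^{-2\eps\lambda_j}}{2\kappa\lambda_j^\eps}\,(u_{in})_j^2\le\frac{\|u_{in}\|_{L^2}^2}{2\kappa}.
\]
The Gagliardo--Nirenberg inequality $\|h\|_{L^{2+4/m}(\Om)}^{2+4/m}\le C(\Om)\|h\|_{H^1(\Om)}^2\|h\|_{L^2(\Om)}^{4/m}$, integrated in time, gives $\|h\|_{L^p(Q_T)}\le C$.

Taking norms in \eqref{duh} now yields $\|u\|_{L^p(Q_T)}\le C+\omega\|u\|_{L^p(Q_T)}$. This norm is finite because $u$ is continuous, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of i), and proof of ii)]
If $\alpha=0$, then $\max(1+a,d)\le2$ by \eqref{param}. Lemma \ref{lem:nu} therefore gives \eqref{sigma} with $\sigma=2+\nu$, and Section \ref{sec:ex} applies. Estimate \eqref{e7} follows from Lemma \ref{lem:nu} and Fatou's lemma.
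\end{proof}

\subsection{The case $\gamma=0$}

We recall the $L^q$ theory of the heat equation (\cite[Chapter IV, \S9]{LSU}; see also \cite{DHP}). Let $1<q<\infty$, $\mu>0$, $F\in L^q(Q_T)$ and $y_{in}\in W^{2,q}(\Om)$, with $\nabla y_{in}\cdot n=0$ if $q\ge3$. Then the Neumann problem $\pa_ty-\mu\Delta y=F$, $y(0)=y_{in}$ has a solution such that
\[
\|\pa_ty\|_{L^q(Q_T)}+\|y\|_{L^q(0,T;W^{2,q}(\Om))}\le C(\Om,T,\mu,q)\big(\|F\|_{L^q(Q_T)}+\|y_{in}\|_{W^{2,q}(\Om)}\big).
\]
(For $q\ge3$, subtracting $y_{in}$ reduces this to zero initial data, so $q=3$ is not exceptional.)

\begin{proof}[Proof of iii)]
By \eqref{e1} and \eqref{e7}, $F=vg$ is bounded in $L^q(Q_T)$. Let $y$ be the above solution with $\mu=d_v+d_\gamma$ and $y_{in}=v_{in}$. Both $v$ and $y$ satisfy \eqref{vweak} for test functions $\zeta(t)e_j(x)$ with $\zeta\in C_c^\infty([0,T))$. Their $j$-th coefficients thus solve the same linear differential equation with the same initial value. Hence $v=y$, which bounds $\pa_tv$ and $\nabla^2v$ in $L^q(Q_T)$. The last term of \eqref{e8} is controlled by the Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^{2q}(\Om)}^2\le C(\Om,q)\|v\|_{L^\infty(\Om)}\|v\|_{W^{2,q}(\Om)}$.
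\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann. Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems. \emph{Differential Integral Equations}, 3:13--75, 1990.

\bibitem{BGZ} X.~Bai, H.~Guo, and M.~Zhou. Global classical solutions and uniform boundedness for the two-species SKT system. arXiv:2612.32914.

\bibitem{BMM} V.~Bansaye, A.~Moussa, and F.~Mu\~noz-Hern\'andez. Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach. arXiv:2109.07146.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, pages 439--455. IOS Press, 2001.

\bibitem{BDD} H.~Bouton, L.~Desvillettes, and H.~Dietert. Global strong solutions for the triangular Shigesada-Kawasaki-Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions. arXiv:2507.19512.

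\bibitem{BF} L.~Brasco and G.~Franzina. Convexity properties of Dirichlet integrals and Picone-type inequalities. \emph{Kodai Math. J.}, 37:769--799, 2014.

\bibitem{CDF} J.~A. Ca\~nizo, L.~Desvillettes, and K.~Fellner. Improved duality estimates and applications to reaction-diffusion equations. \emph{Comm. Partial Differential Equations}, 39:1185--1204, 2014.

\bibitem{CLY} Y.~S. Choi, R.~Lui, and Y.~Yamada. Existence of global solutions for the Shigesada-Kawasaki-Teramoto model with strongly coupled cross-diffusion. \emph{Discrete Contin. Dyn. Syst.}, 10:719--730, 2004.

\bibitem{DDD} E.~S. Daus, L.~Desvillettes, and H.~Dietert. About the entropic structure of detailed balanced multi-species cross-diffusion equations. \emph{J. Differential Equations}, 266:3861--3882, 2019.

\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.}, 257:193--224, 2007.

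\bibitem{DLMT} L.~Desvillettes, T.~Lepoutre, A.~Moussa, and A.~Trescases. On the entropic structure of reaction-cross diffusion systems. \emph{Comm. Partial Differential Equations}, 40:1705--1747, 2015.

\bibitem{DT} L.~Desvillettes and A.~Trescases. New results for triangular reaction cross diffusion system. \emph{J. Math. Anal. Appl.}, 430:32--59, 2015.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, second edition, 2011.

\bibitem{GV} G.~Galiano and J.~Velasco. Convergence of solutions of a rescaled evolution nonlocal cross-diffusion problem to its local diffusion counterpart. arXiv:2110.10636.

\bibitem{HNP} L.~T. Hoang, T.~V. Nguyen, and T.~V. Phan. Gradient estimates and global existence of smooth solutions to a cross-diffusion system. \emph{SIAM J. Math. Anal.}, 47:2122--2177, 2015.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

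\bibitem{Lam} D.~Lamberton. \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. \emph{J. Funct. Anal.}, 72:252--262, 1987.

\bibitem{Lep} T.~Lepoutre. Improved duality estimates: time discrete case and applications to a class of cross-diffusion systems. arXiv:1812.01296.

\bibitem{LPR} T.~Lepoutre, M.~Pierre, and G.~Rolland. Global well-posedness of a conservative relaxed cross diffusion system. \emph{SIAM J. Math. Anal.}, 44:1674--1693, 2012.

\bibitem{Mou} A.~Moussa. From non-local to classical SKT systems: triangular case with bounded coefficients. arXiv:1711.08662.

\bibitem{PS} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.}, 28:259--269, 1997.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.}, 79:83--99, 1979.

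\bibitem{T} A.~Trescases. On triangular reaction cross-diffusion systems with possible self-diffusion. arXiv:1503.07468, 2015.

\end{thebibliography}

\end{document}
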